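# Borell's convexity theorem beyond zero initial data and beyond Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borell proved in 1982 that the heat flow in a convex ring has convex space-time superlevel sets when it starts from zero. We determine exactly which initial data have this property. For smooth data the criterion is quasiconcavity, subharmonicity and one explicit pointwise inequality of fourth order. The method extends to quasilinear equations. We also prove that Borell's solution is strongly parabolically convex, and that the exponent is optimal. Finally, we show that the theorems of Gabriel–Lewis and of Borell fail for the fractional Laplacian of every order $\alpha\in(0,2)$ in every dimension $n\ge5$.

## 1. Introduction

Let $n\ge2$, let $0\in\Omega_1\Subset\Omega_0\subset\mathbb R^n$ be bounded convex open sets with smooth boundaries, and put $\Omega=\Omega_0\setminus\overline\Omega_1$. For $0\le f\le1$, let $u$ be the bounded solution of
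$$
u_t=\Delta u\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega_0,\qquad u=1\ \text{ on }\overline\Omega_1,\qquad u(\cdot,0)=f. \tag{1}
$$
A function is *quasiconcave* if its superlevel sets are convex. For $u$, this refers to $(x,t)$ jointly. The symbol $D$ denotes spatial differentiation.

### Previous results

Gabriel [Ga] and Lewis [Le] proved that the stationary solution of (1) is quasiconcave. Borell [Bo] proved that $u$ is quasiconcave when $f=0$ in $\Omega$. For the same datum, Ishige and Salani [IS2] proved quasiconcavity in $(x,\sqrt t)$ and treated more general equations. Chau and Weinkove [CW2] and Chen, Ma and Salani [CMS] proved that the level sets of Borell's solution have positive curvature in $(x,t)$.

For nonzero data the known answers are negative. Quasiconcavity of $f$ is not sufficient [IS1]. Adding the condition $\Delta f\ge0$, considered by Díaz and Kawohl [DK], is still not sufficient [CW1]. The constant rank theorem of [CMS] assumes that $u$ is already quasiconcave. The right hypothesis on $f$ is asked for in [CW1], and [CW2, §6(6)] lists the extension to nonzero data as a well-known open problem.

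### The criterion

Call $f$ *regular* if $0\le f\le 1$, $f\in C^4(\Omega)\cap C^1(\overline\Omega)$, $f=1$ on $\overline\Omega_1$ and $f=0$ on $\partial\Omega_0$. Write $g=\Delta f$. For $\kappa\in\mathbb R$, consider the following condition, imposed at the points of $\Omega$ where $Df\ne0$:
$$
Df\cdot\zeta+\tau g=0\quad\Longrightarrow\quad D^2f(\zeta,\zeta)+2\tau\,Dg\cdot\zeta+\tau^2(\Delta g+\kappa g)\le0 \tag{$C_\kappa$}
$$
for all $(\zeta,\tau)\in\mathbb R^n\times\mathbb R$.

**Theorem 1.** *Let $f$ be regular. Then $u$ is quasiconcave on $\overline\Omega_0\times[0,\infty)$ if and only if $f$ is quasiconcave, $\Delta f\ge0$ in $\Omega$, and $(C_0)$ holds.*

No strict convexity or higher compatibility condition is assumed, and $f$ may vanish on an open set. All the admissible data of [CW1] are covered. Section 3 gives large families of data satisfying the criterion. Theorem 1 comes from a one-parameter statement.

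**Theorem 2.** *Let $f$ be regular and quasiconcave, with $\Delta f\ge0$. Let $\kappa\in\mathbb R$ and $I=\{r\ge0:1+\kappa r>0\}$. Then*
$$U(x,r)=u\bigl(x,r+\tfrac\kappa2r^2\bigr)$$
*is quasiconcave on $\overline\Omega_0\times I$ if and only if $(C_\kappa)$ holds.*

**Corollary 3.**

(a) *For measurable $f$, the solution is quasiconcave on $\overline\Omega_0\times(0,\infty)$ if and only if $f$ is an $L^1$ limit of regular data satisfying the conditions of Theorem 1.*

(b) *If $u_t\ge0$ and $u$ is quasiconcave on one time slab $0<t_1\le t\le t_2$ with $t_1<t_2$, then it is quasiconcave on $t\ge t_1$.*

(c) *In Theorem 2, if $(C_\kappa)$ holds with $\kappa<0$, then $u(\cdot,t)$ is quasiconcave for $0\le t\le1/(2|\kappa|)$.*

The principle is not special to the heat equation. Consider
$$
\operatorname{tr}\bigl(A(Du/|Du|)\,D^2u\bigr)=B(u,Du,u_t). \tag{2}
$$
Here $A\ge0$ is a $C^1$ symmetric matrix function, and $B(z,p,q)$ is $C^1$ for $0<z<1$, $p\neq0$, $q>0$. Assume that $B_z\ge0$, $B_q>0$, and that $c\mapsto c^3B(z,p/c,q/c)$ is convex on $(0,\infty)$. This includes $u_t=\operatorname{div}(|Du|^{\gamma-2}Du)-F(u)$ with $\gamma>1$ and $F,F'\ge0$.

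**Theorem 4.** *Let $u\in C(\overline\Omega_0\times[0,T])\cap C^3(\Omega\times[0,T])$ solve (2) with the boundary values in (1). Assume that $0<u<1$, $Du\neq0$ and $u_t>0$ in $\Omega\times[0,T]$, and that $u(\cdot,0)$ is quasiconcave. Then $u$ is quasiconcave if and only if, at each point of $\Omega\times\{0\}$, its space-time Hessian is nonpositive on $(Du,u_t)^\perp$.*

The next result answers questions (2) and (3) of [CW2, §6].

**Theorem 5.** *Let $f=0$ in $\Omega$ and $0<z<1$. In the coordinates $(x,\sqrt t)$, $t>0$, the hypersurface $\{u=z\}$ has positive definite second fundamental form. For $p>2$, the set $\{u\ge z\}$ is not convex in the coordinates $(x,t^{1/p})$.*

### Nonlocal diffusion

For $0<\alpha<2$, the fractional potential of the ring solves
$$
(-\Delta)^{\alpha/2}v=0\ \text{ in }\Omega,\qquad v=1\ \text{ on }\overline\Omega_1,\qquad v=0\ \text{ on }\mathbb R^n\setminus\Omega_0. \tag{3}
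$$
Jarohs, Kulczycki and Salani [JKS] proved that its superlevel sets are starshaped. In the exterior problem $\Omega_0=\mathbb R^n$ they are convex for $\alpha=1$, by Novaga and Ruffini [NR]. The comparison argument of Clark and Laugesen [CL] extends this to $\alpha\le1$. To my knowledge, convexity in bounded rings has been open.

**Theorem 6.** *There is $\varepsilon_0\in(0,1)$ such that, whenever $n+\alpha>5-\varepsilon_0$, some smooth strictly convex ring in $\mathbb R^n$ has a potential (3) that is not quasiconcave. In this ring, the solution of the fractional heat equation with the same exterior values and zero initial data fails to be quasiconcave in $x$ for all large $t$.*

This covers every order when $n\ge5$, and the half-Laplacian when $n=4$. We do not decide the planar fractional problem. Nor do we characterize the data in (1) for which only the spatial superlevel sets stay convex.

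## 2. Proof of the criterion

Two-point maximum principles for (1) have been blocked by the case in which one of the points lies at time zero; see the last remark of [CW1]. We remove this obstruction in Lemma 8. It shows that under $(C_\kappa)$ each superlevel set stays on one side of its initial space-time tangent planes. The auxiliary function is a one-sided relative of those in [W, CW1].

In Lemmas 7 and 8, $f$ is regular and quasiconcave and $g\ge0$. Put $m(r)=1+\kappa r$, so that
$$U_r=m\,\Delta U .$$

**Lemma 7.** *In $\Omega\times(0,\infty)$ we have $f\le u$, $0<u<1$, $u_t\ge0$ and $Du\ne0$.*

*Proof.* This is standard (see [DK, CW2]). The bounds $0<u<1$ follow from the strong maximum principle. Since $f$ is a subsolution, $u\ge f$, and comparison with time translates gives $u_t\ge0$.

Quasiconcavity gives $f(\lambda x)\ge f(x)$ for $0<\lambda<1$. By comparison, $u(\lambda x,\lambda^2t)\ge u(x,t)$. Hence the caloric function $x\cdot Du+2tu_t$ is nonpositive. If it vanished at one point, it would vanish at all earlier times. Then $u$ would be constant along parabolas $(\lambda x,\lambda^2t)$ reaching $\partial\Omega_1$, which contradicts $u<1$. So $x\cdot Du<0$. ∎

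**Lemma 8.** *Assume $(C_\kappa)$. If $a\in\Omega$, $(x,r)\in\overline\Omega_0\times I$, $r>0$, and*
$$Df(a)\cdot(x-a)+r\,g(a)<0,$$
*then $U(x,r)\le f(a)$.*

*Proof.* Fix $R\in I$ and $\eta>0$. Set
$$
Z(a,x,r)=Df(a)\cdot(x-a)+r\,g(a)+\eta\,re^{\kappa r},\qquad
\Sigma=\{Z\le0\}\subset\Omega\times\overline\Omega_0\times(0,R].
$$
It suffices to show that $U(x,r)-f(a)\le0$ on $\Sigma$. Suppose that its supremum is positive.

*The supremum is attained with $a,x\in\Omega$.* On $\Sigma$ we have
$$
Df(a)\cdot(x-a)\le-\eta re^{\kappa r},\qquad f(x)\le f(a). \tag{4}
$$
The second inequality follows from the first by quasiconcavity. Let $(a,x,r)$ be a limit point of a maximizing sequence. It satisfies (4) and $U(x,r)>f(a)$.

Since $U(x,r)>f(x)$, we have $r>0$. Since $f(x)\le f(a)<1$, neither $a$ nor $x$ lies in $\overline\Omega_1$. Since $U(x,r)>0$, we have $x\notin\partial\Omega_0$. If $a\in\partial\Omega_0$, then $f$ has its minimum at $a$, so $Df(a)\cdot(x-a)\ge0$, contrary to (4). Thus $a,x\in\Omega$ and the point belongs to $\Sigma$.

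*First-order conditions.* From now on $f,g$ are evaluated at $a$, and $U$ at $(x,r)$. Put
$$\xi=x-a,\qquad m=m(r),\qquad \epsilon=\eta e^{\kappa r}.$$
Since $DU\ne0$, the constraint is active: $Z=0$. We have
$$Z_x=Df\ne0,\qquad Z_a=D^2f\,\xi+rDg-Df,\qquad Z_r=g+m\epsilon.$$
The Lagrange multiplier is nonnegative, and it is nonzero because $DU\neq0$. Write it as $1/c$. Since $r$ can always be decreased, we obtain
$$
c\,DU=Df,\qquad D^2f\,\xi+rDg=(1-c)Df,\qquad c\,U_r\ge g+m\epsilon. \tag{5}
$$

*Second-order condition.* For every $e\in\mathbb R^n$, the direction $(\dot a,\dot x)=(e,ce)$ is tangent to $\{Z=0\}$. So the Hessian of $U-f-Z/c$ is nonpositive in this direction. Sum over an orthonormal basis and multiply by $c$. With $E=Dg\cdot\xi+r\Delta g$, we have $\Delta_aZ=E-2g$ and $\sum_iZ_{a_ix_i}=g$. Therefore
$$
c^2\Bigl(\frac gm+\epsilon\Bigr)\le c^3\Delta U\le(3c-2)g+E. \tag{6}
$$

*Use of $(C_\kappa)$.* Let $\nu=Df/|Df|$. Taking $\tau=0$ shows that $D^2f\le0$ on $\nu^\perp$. Hence $f_{\nu\nu}\ge g\ge0$.

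Since $Df\cdot\xi=-r(g+\epsilon)$, we may apply $(C_\kappa)$ with $\tau=r$ and $\zeta=\xi+\rho\nu$, where $\rho=r\epsilon/|Df|$. By the middle identity in (5), it reads
$$
-(1-c)r(g+\epsilon)+rE+2(1-c)r\epsilon+\rho^2f_{\nu\nu}+\kappa r^2g\le0 .
$$
Thus $E\le(1-c)(g-\epsilon)-(m-1)g$. Substituting in (6) gives
$$
\frac{(c-m)^2}{m}\,g+(c^2-c+1)\,\epsilon\le0 .
$$
This is impossible, since $g\ge0$ and $\epsilon>0$. ∎

### Proof of Theorem 2

*Necessity.* Since $f\in C^4(\Omega)$, the function $U$ is $C^2$ on $\Omega\times I$ up to $r=0$. There $U_r=g$ and $U_{rr}=\Delta g+\kappa g$. The Hessian of a quasiconcave function is nonpositive on the orthogonal complement of a nonzero gradient. Letting $r\downarrow0$ gives $(C_\kappa)$. This uses quasiconcavity only for small $r$.

*Sufficiency.* We combine Lemma 8 with the classical comparison method of Gabriel. Fix $R\in I$ and $\delta>0$. For $X_i=(x_i,r_i)\in\overline\Omega_0\times[0,R]$ and $\lambda\in[0,1]$, write $\lambda_0=1-\lambda$, $\lambda_1=\lambda$ and $X_\lambda=(x_\lambda,r_\lambda)=\lambda_0X_0+\lambda_1X_1$. It suffices to prove that
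$$
\Phi=\min\{U(X_0),U(X_1)\}-U(X_\lambda)-\delta r_\lambda\le0 .
$$

Suppose $\Phi$ has a positive maximum in $(X_0,X_1,\lambda)$, labelled so that $r_0\le r_1$. Then $0<\lambda<1$, $x_0,x_1\in\Omega_0$ and $x_\lambda\in\Omega$. Also $r_1>0$, because $f$ is quasiconcave. By Lemma 7,
$$p=DU(X_\lambda)\ne0,\qquad q=U_r(X_\lambda)\ge0 .$$
We must have $U(X_0)=U(X_1)$, since otherwise we could move the point with the larger value and lower $U(X_\lambda)$. The common value is less than $1$, since $\{U=1\}=\overline\Omega_1\times I$ is convex. So $x_0,x_1\in\Omega$.

The constraint $U(X_0)=U(X_1)$ is nondegenerate because $DU(X_1)\ne0$. The multiplier rule gives a Lagrangian $\sum_i\lambda_ic_iU(X_i)-U(X_\lambda)-\delta r_\lambda$ with
$$c_i\,DU(X_i)=p,\qquad \lambda_0c_0+\lambda_1c_1=1 .$$
Here $c_i>0$, for otherwise moving $x_i$ in the direction $-p$ would increase $\Phi$. We claim that
$$
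c_i\,U_r(X_i)\ge q+\delta\qquad(i=0,1). \tag{7}
$$

If $r_i>0$, this follows by decreasing $r_i$. Suppose $r_0=0$. Then
$$Df(x_0)\cdot(x_1-x_0)+r_1g(x_0)\ge0 .$$
Indeed, otherwise Lemma 8 would give $U(x,r_1)\le f(x_0)=U(X_1)$ for all $x$ near $x_1$, contradicting $DU(X_1)\neq0$. On the other hand, stationarity in $\lambda$ gives
$$p\cdot(x_1-x_0)+(q+\delta)r_1=0 .$$
Since $c_0Df(x_0)=p$, these two relations give $c_0g(x_0)\ge q+\delta$. This proves (7).

The directions $\dot x_i=c_ie$ are tangent to the constraint and have $\dot x_\lambda=e$. The second-order condition therefore gives
$$
\sum_i\lambda_ic_i^3D^2U(X_i)\le D^2U(X_\lambda). \tag{8}
$$
Take traces, and use (7), the Cauchy–Schwarz inequality and the fact that $m$ is affine:
$$
\frac q{m(r_\lambda)}\ge(q+\delta)\sum_i\frac{\lambda_ic_i^2}{m(r_i)}\ge\frac{q+\delta}{m(r_\lambda)} .
$$
This is a contradiction. ∎

### Proof of Theorem 1 and Corollary 3

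Suppose $u$ is quasiconcave. Then so is $f$. Each nonempty set $\{u\ge z\}$ is closed, convex and contains the ray $\{0\}\times[0,\infty)$, so it is mapped into itself by forward time translations. Hence $u_t\ge0$ and $\Delta f\ge0$. Theorem 1 now follows from Theorem 2 with $\kappa=0$.

For (a), suppose $u$ is quasiconcave for $t>0$. The regular data $u(\cdot,s)$ satisfy the conditions of Theorem 1 and tend to $f$ in $L^1$ as $s\downarrow0$. Conversely, $L^1$ convergence of data gives pointwise convergence of solutions for $t>0$, which preserves quasiconcavity.

For (b), the necessity argument shows that $u(\cdot,t_1)$ satisfies $(C_0)$, so Theorem 1 applies. For (c), $r+\kappa r^2/2$ maps $I$ onto $[0,1/(2|\kappa|))$, and the endpoint follows by continuity. ∎

## 3. Data satisfying the criterion

**High powers of concave profiles.** Let $\phi\in C^\infty(\overline\Omega_0)$ satisfy $D^2\phi<0$, $\Omega_1=\{\phi>1\}$, and $\phi\le0$ on $\partial\Omega_0$. Then $f=\min\{1,\phi_+\}^k$ satisfies the conditions of Theorem 1 for all large $k$.

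Since $D\phi\ne0$ on $\overline\Omega$, only $(C_0)$ needs checking. Where $f>0$, put $\psi=\log f=k\log\phi$ and $\xi=\zeta+2\tau D\psi$. The constraint in $(C_0)$ becomes $D\psi\cdot\xi=\tau(|D\psi|^2-\Delta\psi)$. Under this constraint the quadratic form, divided by $f$, equals
$$
D^2\psi(\xi,\xi)+2\tau\,D\Delta\psi\cdot\xi+\tau^2\bigl(2|D^2\psi|^2+\Delta^2\psi\bigr).
$$
Let $s=D\phi\cdot\xi/\phi$. The first term is at most $-ck(|\xi|^2+s^2)$. Since $\Delta\psi\le0$, the constraint gives $|\tau|\le C\phi^2|s|/k$. Also
$$|D\Delta\psi\cdot\xi|\le Ck\phi^{-2}(|\xi|+|s|),\qquad |D^2\psi|^2+|\Delta^2\psi|\le Ck^2\phi^{-4}.$$
So the remaining terms are at most $C(|\xi|^2+s^2)$, and $(C_0)$ holds for large $k$. These data tend to Borell's datum as $k\to\infty$.

**An open set of data.** Suppose both boundaries have positive curvature. Take $w\in C^\infty(\overline\Omega)$ with $w>0$ and $\Delta w<0$. Let $f$ solve $\Delta f=\epsilon w$ with the boundary values in (1).

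The harmonic potential has nonzero gradient and level sets of positive curvature on $\overline\Omega$ [Le, RR]. For small $\epsilon>0$ the same holds for $f$, so $f$ is regular and quasiconcave. In $(C_0)$, the normal component of $\zeta$ is $O(\epsilon|\tau|)$. If $\zeta'$ is the tangential component, the form is at most
$$-c|\zeta'|^2+C\epsilon|\tau||\zeta'|+C\epsilon^2\tau^2-c\epsilon\tau^2,$$
which is negative definite for small $\epsilon$. All the conditions persist under $C^4(\overline\Omega)$-small perturbations with the same boundary values.

## 4. Proof of Theorem 4

Necessity is as before. For sufficiency, put $f=u(\cdot,0)$ and $g=u_t(\cdot,0)>0$. We first prove the conclusion of Lemma 8, with $U=u$ and $r=t$, using
$$Z=Df(a)\cdot(x-a)+(1+\eta)t\,g(a).$$

A positive supremum of $u(x,t)-f(a)$ on $\{Z\le0,\ 0<t\le T\}$ is attained as before. This time $a\in\partial\Omega_0$ is excluded by $f(a)\ge f(x)>0$. At the maximum, $c\,Du(x,t)=Df(a)$ and $c\,u_t(x,t)\ge(1+\eta)g(a)$ for some $c>0$. In particular, the matrix $A$ is the same at $(x,t)$ and $(a,0)$.

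Let $W=(x-a,(1+\eta)t)$. At $(a,0)$, the active constraint and the first-order condition give
$$\partial_Wu=0,\qquad \partial_WDu=(1-c)Df .$$
The hypothesis $\partial_W^2u\le0$ then says that $\partial_Wu_t\le(1-c)g$.

Put $\Gamma(s)=s^3B(f,Df/s,g/s)$, evaluated at $a$. Differentiate (2) along $W$ at $(a,0)$. Since $u$ and $Du/|Du|$ are stationary in this direction,
$$\operatorname{tr}(A\,\partial_WD^2u)\le(1-c)\bigl(3\Gamma(1)-\Gamma'(1)\bigr).$$
Tracing the second-order condition against $A$, as in (6), gives
$$
c^3\operatorname{tr}\bigl(AD^2u(x,t)\bigr)\le(3c-2)\Gamma(1)+\operatorname{tr}(A\,\partial_WD^2u)\le\Gamma(1)+(c-1)\Gamma'(1)\le\Gamma(c).
$$
By (2), $B_z\ge0$ and $B_q>0$, the left side exceeds $\Gamma(c)$. This contradiction proves the analogue of Lemma 8.

The derivation of (7) and (8) is now unchanged. Let $\ell=u(X_0)=u(X_1)>u(X_\lambda)$. Tracing (8) against $A(p/|p|)$ and using convexity gives
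$$
B(u(X_\lambda),p,q)\ge\sum_i\lambda_ic_i^3B\Bigl(\ell,\frac p{c_i},\frac{q+\delta}{c_i}\Bigr)\ge B(\ell,p,q+\delta).
$$
This contradicts the monotonicity of $B$. ∎

## 5. Proof of Theorem 5

Let $h(\theta,z,r)$ be the support function of $\{u(\cdot,r^2/2)\ge z\}$, and let $h_0,h_1$ be those of $\Omega_0,\Omega_1$. Comparison with the solution outside a supporting half-space of $\Omega_1$ gives
$$
0<h-h_1\le C_z\,r. \tag{9}
$$
A positive concave function of $s>0$ cannot be $o(s)$ as $s\downarrow0$. Taking $s=t^{1/p}$ with $p>2$ proves the second assertion.

By [CW2, Theorem 1.1 and Proposition 3.1], the spatial level sets have positive curvature, $Du\ne0$ and $u_t>0$. So $h$ is smooth on $S^{n-1}\times(0,1)\times(0,\infty)$, with $b=\nabla^2h+h\,\mathrm{Id}>0$, $h_z<0$ and $h_r>0$. The standard formulas for derivatives in terms of support functions [LS] turn the heat equation into
$$
h_{zz}=h_r\,\frac{h_z^2}{r}+h_z^2\operatorname{tr}b^{-1}+b^{-1}(\nabla h_z,\nabla h_z).
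$$
The second fundamental form of $\{u=z\}$ in $(x,r)$ is a positive multiple of $b(d\theta,d\theta)-h_{rr}\,dr^2$. By [IS2] or [CW2, Theorem 4.1], $w=h_{rr}\le0$. We must show that $w<0$.

Differentiate the equation twice in $r$. The functions $s^2/r$, $s^2\operatorname{tr}b^{-1}$ and $b^{-1}(y,y)$ are jointly convex in their arguments, and $h_r>0$. Dropping their nonnegative Hessian terms gives
$$(h_z^2/r)\,w_r\le\mathcal Ew .$$
Here $\mathcal E$ is a linear operator in $(\theta,z)$ with smooth coefficients. Its principal symbol is
$$\bigl(\xi_z-b^{-1}(\nabla h_z,\xi_\theta)\bigr)^2+h_z^2\,|b^{-1}\xi_\theta|^2,$$
so it is elliptic.

If $w$ vanished at a point with $r=r_0$, the strong maximum principle would give $w\equiv0$ for $r\le r_0$. By (9), we would then have $2h(\theta,z,r_0/2)=h_1(\theta)+h(\theta,z,r_0)$. Letting $z\downarrow0$ gives $2h_0=h_1+h_0$, which is false. ∎

## 6. Proof of Theorem 6

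We first show that quasiconcavity in all rings would force a convexity property of Green functions. We then violate that property in thin domains, where paths with two long jumps determine the relevant term.

For the isotropic $\alpha$-stable process, let $T_K$ be the entrance time of $K$, $\tau_V$ the exit time of $V$, and $G_V$ the Green function of $V$. The potential of a convex body $K$ inside a bounded convex open set $V$ is $P_x(T_K<\tau_V)$. The solution with zero initial data is $P_x(T_K<\tau_V,\ T_K\le t)$, which converges to the potential as $t\to\infty$. So only the first assertion needs proof.

We use three standard facts; see [BG] for the general theory.

**(F1)** For $x\in V$, the potential is continuous in $(K,V)$ in the Hausdorff metric. Indeed, under dilation of the sets, $T_K$ and $\tau_V$ converge almost surely. From one side this is quasi-left-continuity, and from the other it is regularity of boundary points under the cone condition. Also $T_K\ne\tau_V$.

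**(F2)** In $\mathbb R^d$ with $d>\alpha$, for $x\ne y$ in $V$,
$$P_x\bigl(T_{\overline B(y,s)}<\tau_V\bigr)\sim c_{d,\alpha}\,s^{d-\alpha}G_V(x,y)\qquad(s\downarrow0).$$
Indeed, the left side is the $G_V$-potential of the equilibrium measure of the ball. Its mass is asymptotic to the free capacity, because $G_V/G_{\mathbb R^d}\to1$ at $(y,y)$.

**(F3)** The mean exit time from $B(0,R)$, starting at $\zeta$, is $c\,(R^2-|\zeta|^2)^{\alpha/2}$ [Ge].

Put $d=\min\{n-1,4\}$ and $N=d+\alpha$. Then $2\le d<n$ and $4-\varepsilon_0<N<6$. Fix $b\in(0,1/12)$, to be chosen small. For $h\in J=(1/6,1/4)$ and $\epsilon>0$, define
$$
R_h(s)=\min\{s+b,\ 1-s+b,\ h\},\qquad V_h=\{(s,z')\in\mathbb R\times\mathbb R^{d-1}:|z'|<\epsilon R_h(s)\}.
$$
Let $x=(0,0)$, $y=(1,0)$ and $G_h=G_{V_h}(x,y)$. The function $R_h(s)$ is jointly concave in $(s,h)$. Within distance $1/12$ of $x$ and of $y$, the set $V_h$ does not depend on $h$.

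Assume for contradiction that all smooth strictly convex rings in $\mathbb R^n$ have quasiconcave potentials. By (F1), all convex rings do.

### Step 1. For each $\epsilon$, the function $h\mapsto G_h^{-1/(d-\alpha)}$ is convex

Let $[h',h'']\subset J$. Let $\rho$ be affine and positive on a slightly larger compact interval $J'\subset J$. For small $\beta>0$ and large $L$, consider the convex ring in $\mathbb R^d\times\mathbb R\times\mathbb R^{n-d-1}$ formed by
$$
\begin{aligned}
\widetilde V&=\{(z,Lh,L\omega):h\in J,\ z\in V_h,\ |\omega|<2\},\\
\widetilde K&=\{(z,Lh,L\omega):h\in J',\ |z-y|\le\beta\rho(h),\ |\omega|\le1\}.
\end{aligned}
$$

The first $d$ coordinates form an isotropic stable process. Before they leave a fixed bounded set, the other coordinates move by $o(L)$ in probability. By (F1) and monotonicity in the sets, for $h\in[h',h'']$ the potential at $(x,Lh,0)$ tends to
$$P_x\bigl(T_{\overline B(y,\beta\rho(h))}<\tau_{V_h}\bigr)\qquad(L\to\infty).$$
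This limit is therefore quasiconcave in $h$. Letting $\beta\downarrow0$ and using (F2), we find that $\rho(h)^{d-\alpha}G_h$ is quasiconcave on $[h',h'']$.

Choose $\rho$ to agree with $G_h^{-1/(d-\alpha)}$ at $h'$ and $h''$. Then $G_h^{-1/(d-\alpha)}\le\rho(h)$ between them, as claimed.

### Step 2. The thin limit

Set $w(s)=(s(1-s))^{-N}$ and
$$\Theta(h)=\int_{1/12}^{11/12}R_h(s)^{N-1}w(s)\,ds .$$
Fix $h_*\in J$. We prove that, for a constant $c>0$ independent of $h$,
$$
\lim_{\epsilon\downarrow0}\epsilon^{1-N}\Bigl(\frac{G_h}{G_{h_*}}-1\Bigr)=c\,\bigl(\Theta(h)-\Theta(h_*)\bigr). \tag{10}
$$

Choose an integer $k$ with $(k-2)\alpha>N-1$, and put $\eta=1/(48k)$. Constants below may depend on $b$ and $k$, but not on $\epsilon$. The Lévy density is $\mathcal A|z|^{-N}$. Let
$$\mu(z)=\mathcal A\min\{|z|^{-N},\eta^{-N}\}.$$
This function is bounded, Lipschitz and integrable. The stable process is the independent sum of a compound Poisson process with jump density $\mu$ and a square-integrable Lévy martingale $Y$ whose jumps have length at most $\eta$.

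Kill $Y$ on leaving $V_h$ or at the first Poisson jump. Let $S_h$ be its symmetric Green kernel, and $\sigma_h=S_h1$ its mean lifetime. Decomposing paths by the number of Poisson jumps (Meyer's construction) gives
$$
G_{V_h}=\sum_{j\ge0}S_h(\mu S_h)^j, \tag{11}
$$
where $\mu$ acts by convolution.

*Lifetimes.* The set $V_h$ lies in a cylinder of radius $\epsilon$. Applying (F3) to the last $d-1$ coordinates gives
$$
\sigma_h(z)\le E_z\tau_{V_h}\le C\epsilon^\alpha,\qquad \int\sigma_h\le C\epsilon^{N-1}. \tag{12}
$$
A Poisson jump occurs no later than the exit time with probability $O(\epsilon^\alpha)$. Hence $E_z\tau_{V_h}-\sigma_h(z)=O(\epsilon^{2\alpha})$. After dilation by $1/\epsilon$ about $(s,0)$, the set $V_h$ converges locally to a cylinder of radius $R_h(s)$. By (F3) and (12), for $|\zeta|<R_h(s)$,
$$
\epsilon^{-\alpha}\sigma_h(s,\epsilon\zeta)\longrightarrow c\,\bigl(R_h(s)^2-|\zeta|^2\bigr)^{\alpha/2}\quad\text{boundedly}. \tag{13}
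$$
In particular $\sigma_h(x),\sigma_h(y)\ge c\epsilon^\alpha$ for small $\epsilon$.

*Confinement.* By Doob's inequality and (12), the killed process travels a distance $\delta$ with probability at most $C\epsilon^\alpha/\delta^2$. The strong Markov property then gives, for bounded Lipschitz $F$,
$$
|S_hF-\sigma_hF|\le C\epsilon^\alpha\bigl(\delta\operatorname{Lip}F+\epsilon^\alpha\delta^{-2}\|F\|_\infty\bigr). \tag{14}
$$

To travel a distance $2k\eta=1/24$, the process must make $k$ successive displacements of length at least $\eta$. This has probability $O(\epsilon^{k\alpha})$. Stop it on leaving $B(x,1/24)$, and use the bound $S_h(z,y)\le C|z-y|^{\alpha-d}$ and the fact that $V_h=V_{h_*}$ near $x$. We obtain
$$
S_h(x,y)=O(\epsilon^{k\alpha}),\qquad \|S_h(x,\cdot)-S_{h_*}(x,\cdot)\|_{L^1}=O(\epsilon^{k\alpha}). \tag{15}
$$
The same estimates hold with $x$ and $y$ interchanged.

*Expansion.* Define the probability density $\pi_x=S_{h_*}(x,\cdot)/\sigma_{h_*}(x)$ and put $F_x=\mu*\pi_x$. Define $\pi_y$ and $F_y$ likewise. By (14), $F_x\to\mu(\cdot-x)$ and $F_y\to\mu(\cdot-y)$ uniformly.

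For $j\geq1$, the $j$-th term of (11) at $(x,y)$ is at most $\sigma_h(x)\sigma_h(y)\|\mu\|_\infty^j(\int\sigma_h)^{j-1}$. Use this for $j\ge3$, and use (15) for $j=0,1,2$. By (12) and the choice of $k$,
$$
\frac{G_h}{\sigma_{h_*}(x)\sigma_{h_*}(y)}=\int\pi_xF_y+\int F_x\,S_hF_y+o(\epsilon^{N-1}).
$$
The first integral is independent of $h$ and tends to $\mathcal A$. By (13) and (14),
$$
\epsilon^{1-N}\int F_x\,S_hF_y\longrightarrow c\int_{-b}^{1+b}R_h(s)^{N-1}\,\mu(s,0)\,\mu(s-1,0)\,ds .
$$
The integrand depends on $h$ only for $1/12<s<11/12$. There the product of the two $\mu$ factors is $\mathcal A^2w(s)$. This proves (10).

### Step 3. The function $\Theta$ is not concave

By Step 1, the function $\epsilon^{1-N}\bigl[(G_h/G_{h_*})^{-1/(d-\alpha)}-1\bigr]$ is convex in $h$. So (10) forces $\Theta$ to be concave on $J$. Direct differentiation gives
$$
\Theta''(h)=(N-1)h^{N-3}\Bigl[(N-2)\int_{h-b}^{1-h+b}w(s)\,ds-2h\,w(h-b)\Bigr].
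$$
At $h=1/5$ and $b=0$, the bracket is positive exactly when
$$
(N-2)M(N)>\frac15,\qquad\text{where}\quad M(N)=\int_{1/5}^{1/2}\Bigl(\frac{4}{25\,s(1-s)}\Bigr)^Nds. \tag{16}
$$
Partial fractions give
$$
M(3)=\Bigl(\frac4{25}\Bigr)^3\Bigl(\frac{735}{32}+12\log2\Bigr)<\frac2{15},\qquad
M(4)=\Bigl(\frac4{25}\Bigr)^4\Bigl(\frac{8025}{64}+40\log2\Bigr)>\frac1{10}.
$$
Both inequalities need only $0.69<\log2<0.70$.

By Hölder's inequality $M$ is log-convex, so $M(N)>\frac1{10}(3/4)^{N-4}$ for $N\ge4$. The log-concave function $(N-2)(3/4)^{N-4}$ equals $2$ at $N=4$ and $9/4$ at $N=6$, so it is at least $2$ on $[4,6]$. Hence (16) holds on $[4,6]$. By continuity it holds on $(4-\varepsilon_0,6]$ for some absolute $\varepsilon_0\in(0,1)$.

For small $b>0$ we therefore have $\Theta''(1/5)>0$. This contradiction proves Theorem 6. ∎
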